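\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\cOm}{\overline\Omega}
\newcommand{\bOm}{{\partial\Omega}}
\newcommand{\DN}{\Lambda}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1_{x_0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dv}{\operatorname{div}}

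\title{An inverse source problem for the Monge--Amp\`ere equation\\
from partial data measured at one point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a smooth positive source in the equation \(\det D^2u=f(x)\), on a bounded smooth uniformly convex domain in \(\R^n\), \(n\ge2\), is determined by normal derivatives measured at a single boundary point. The Dirichlet data may be arbitrarily small and supported in an arbitrary open subset of the boundary, and the point need not lie in that subset. We also prove that Dirichlet and Neumann data on an arbitrary open subset of the boundary of a strictly convex \(C^1\) domain determine every finite Borel measure on the right-hand side. Here too one point suffices, provided it lies in the subset and the normal derivative there is finite. The proofs use a second linearization, an energy identity for boundary values with a spike, and a completeness theorem for convex envelopes.
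\end{abstract}

\section{Introduction}

Let \(n\ge2\), and consider in a bounded convex domain \(\Om\subset\R^n\) the Dirichlet problem
\begin{equation}\label{eq:MA}
    \det D^2u=f\quad\text{in }\Om,
    \qquad
    u=g\quad\text{on }\bOm .
\end{equation}
When \(\Om\) is smooth and uniformly convex, \(f\in C^\infty(\cOm)\) is positive on \(\cOm\), and \(g\) is smooth, there is exactly one convex solution \(u_g^f\in C^\infty(\cOm)\) \cite{CNS}. With \(\nu\) the outward unit normal, we write
\[
    \DN_f(g)=\partial_\nu u_g^f|_{\bOm}
\]
for the Dirichlet-to-Neumann map. C\^arstea and Ghosh \cite{CG} proved that \(\DN_f\) determines \(f\). Their proof prescribes large data on the whole boundary and measures the response on the whole boundary.

We show that small data on any open part of the boundary, with the response measured at any one point, are enough.

\begin{theorem}\label{thm:main}
Let \(\Om\subset\R^n\), \(n\ge2\), be a bounded smooth uniformly convex domain, and let \(f_1,f_2\in C^\infty(\cOm)\) be positive on \(\cOm\). Fix a nonempty relatively open set \(\Gamma\subset\bOm\), a point \(x_0\in\bOm\), and \(g_0\in C^\infty(\bOm)\). Suppose that, for some \(\eps>0\) and some integer \(N\ge0\),
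\[
    \DN_{f_1}(g_0+k)(x_0)=\DN_{f_2}(g_0+k)(x_0)
    \qquad\text{for all }k\in C_c^\infty(\Gamma)\text{ with }\|k\|_{C^N}<\eps .
\]
Then \(f_1=f_2\) in \(\Om\).
\end{theorem}

One may take \(g_0=0\). No relation between \(x_0\) and \(\Gamma\) is assumed, so the theorem covers Dirichlet and Neumann data on arbitrary disjoint open sets.

The second result needs no regularity of the source. Let \(\Om\) be bounded and \emph{strictly convex}, meaning that the open segment between two distinct points of \(\cOm\) lies in \(\Om\). We let \(C^\infty(\bOm)\) consist of the restrictions of smooth functions on \(\R^n\). For a finite nonnegative Borel measure \(\mu\) on \(\Om\), let \(u_g^\mu\) be the Alexandrov solution of \eqref{eq:MA} with \(\mu\) in place of \(f\). Call \(x\in\bOm\) \emph{regular} if \(\Om\) has only one supporting hyperplane at \(x\). At a regular point, convexity gives the existence of
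\begin{equation}\label{eq:DN-measure}
    \DN_\mu(g)(x)
    =\lim_{r\downarrow0}\frac{u_g^\mu(x)-u_g^\mu(x-r\nu(x))}{r}
    \in(-\infty,+\infty].
\end{equation}

\begin{theorem}\label{thm:measure}
Let \(\Om\subset\R^n\), \(n\ge2\), be a bounded strictly convex domain, and let \(\mu_1,\mu_2\) be finite nonnegative Borel measures on \(\Om\). Let \(\Gamma\subset\bOm\) be relatively open, let \(x_0\in\Gamma\) be regular, and let \(g_0\in C^\infty(\bOm)\). Suppose that
\[
    \DN_{\mu_1}(g)(x_0)=\DN_{\mu_2}(g)(x_0)
    \qquad\text{for all }g\in g_0+C_c^\infty(\Gamma),
\]
and that the common value is finite for at least one such \(g\). Then \(\mu_1=\mu_2\).
\end{theorem}

The finiteness assumption only excludes the case in which every measurement equals \(+\infty\). It cannot be dropped (Remark~\ref{rem:sharp}), but it is not needed if one measures on all of \(\Gamma\).

\begin{corollary}\label{cor:local}
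Let \(\Om,\mu_1,\mu_2,g_0\) be as in Theorem~\ref{thm:measure}, and let \(\Gamma\subset\bOm\) be a nonempty relatively open set of regular points. If \(\DN_{\mu_1}(g)=\DN_{\mu_2}(g)\) at every point of \(\Gamma\), for all \(g\in g_0+C_c^\infty(\Gamma)\), then \(\mu_1=\mu_2\).
\end{corollary}

Much of the work on inverse problems for nonlinear equations rests on linearization. The first linearization was used in \cite{Isakov}, and higher linearizations in \cite{KLU,FO,LLLSa}. For semilinear elliptic equations the latter give uniqueness from data on an arbitrary open part of the boundary \cite{KU,LLLSb}. Salo and Tzou \cite{ST} showed that, for such equations, a measurement at a single point can suffice. In those Euclidean partial data results the principal part of the linearized equation is the Laplacian. For \eqref{eq:MA} it is anisotropic and depends on the unknown solution.

The inverse source problem for \eqref{eq:MA} was solved in the plane by Liimatainen and Lin \cite{LL}, using data near zero and prescribed boundary derivatives of the source. Uhlmann and Zimmermann \cite[Corollary~8.1]{UZa} obtained uniqueness from data near a background solution when \(n=2\), and under real-analytic hypotheses when \(n\ge3\). Other fully nonlinear planar equations are treated in \cite{LLW,LinGauss}. The large-data method of \cite{CG} applies in every dimension, and Lin \cite{LinHessian} extended it to \(k\)-Hessian equations.

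The strongest earlier result known to us in general dimension is that of Uhlmann and Zimmermann \cite{UZb}. They recover a nonnegative \(L^1\) source on a uniformly convex \(C^{1,1}\) domain from large data on the whole boundary. Their measurement, the extremal boundary slope, equals \eqref{eq:DN-measure} by Lemma~\ref{lem:normal} below. They point out that their argument covers neither singular measures nor data near a fixed background. Corollary~\ref{cor:local} settles the first of these cases, and Theorem~\ref{thm:main} settles the second for smooth positive sources. As far as we know, they are also the first partial data results for this problem. They contain \cite[Theorem~1.1]{CG} and \cite[Corollary~1.3]{UZb}. We do not address the refinements in those papers that use only cylindrical boundary values, or the gradient weights allowed in \cite{UZb}.

The proof has three steps. First, we approximate a boundary value that has been lowered at the single point \(x_0\in\Gamma\). The measurements determine the subdifferential of the limiting solution at \(x_0\), and hence the change of an energy. At large amplitude this shows that \(\mu_1-\mu_2\), corrected by a measure on \(\bOm\), annihilates the convex envelope of every function supported in \(\Gamma\). Second, we prove that a measure with this property vanishes in \(\Om\). These two steps give Theorem~\ref{thm:measure}. Third, for smooth sources, we show that the first two linearizations at a distant point determine the tangential Hessian of the solution on \(\Gamma\). Since the boundary is curved, they determine the normal derivative on \(\Gamma\). Analytic dependence on the boundary value connects small and large data.

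Several ingredients come from earlier work. The use of large data is due to \cite{CG}, and the use of boundary subdifferentials and gradient images in this problem is due to \cite{UZb}. The energy is a Legendre-dual form of the classical Monge--Amp\`ere functional; compare \cite{Bakelman,CM,Zhou}. The relation between first moments and angular derivatives of line integrals is familiar from tomography \cite{Strichartz}. Our projective change of variables plays a role like that of the passage from linear to logarithmic weights in the Calder\'on problem \cite{BU,KSU}. Pairing a second linearization with a Poisson kernel follows \cite{ST}, while oscillating data and Rellich identities are established tools of boundary determination \cite{KV,Brander}.

Section~\ref{sec:forward} collects facts about the forward problem. Sections~\ref{sec:spike}, \ref{sec:envelopes} and~\ref{sec:transfer} carry out the three steps in order, and Section~\ref{sec:uniqueness} combines them.

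\section{Forward problem and pointwise measurements}\label{sec:forward}

From now on \(\Om\) is bounded and strictly convex, and
\[
    \cG=g_0+C_c^\infty(\Gamma).
\]
We write \(|B|\) for Lebesgue measure, \(T_\#\sigma\) for the image of a measure \(\sigma\) under a map \(T\), and \(\|\cdot\|_\infty\) for the pointwise supremum norm. If \(u\) is convex on \(\cOm\) and \(x\in\cOm\), then
\[
    \partial u(x)=\{p\in\R^n:u(z)\ge u(x)+p\cdot(z-x)\text{ for all }z\in\cOm\}.
\]
The Monge--Amp\`ere measure is \(M_u(B)=|\partial u(B)|\), for Borel sets \(B\subset\Om\).

\subsection{Alexandrov solutions and convex envelopes}

We quote the following facts from \cite[Chapter~1]{Gutierrez} and \cite[Chapter~2]{Figalli}.

\begin{theorem}\label{thm:forward}
Let \(D\subset\R^n\) be bounded, open and convex.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every finite nonnegative Borel measure \(\mu\) on \(\Om\) and every \(g\in C(\bOm)\), there is a unique convex \(u=u_g^\mu\in C(\cOm)\) with \(M_u=\mu\) and \(u|_\bOm=g\). If \(\mu=0\), it is the supremum of the affine functions lying below \(g\) on \(\bOm\).
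\item If \(u,v\in C(\overline D)\) are convex, \(M_u\le M_v\) in \(D\), and \(u\ge v\) on \(\partial D\), then \(u\ge v\) in \(D\).
\item For convex functions on \(D\) one has \(M_{u+v}\ge M_u+M_v\). If \(u_j\to u\) locally uniformly in \(D\), then \(M_{u_j}\to M_u\) when tested against \(C_c(D)\).
\end{enumerate}
\end{theorem}

Let \(\cH\) be the set of bounded lower semicontinuous functions on \(\bOm\). The \emph{convex envelope} of \(h\in\cH\) is
\[
    \phi_h(x)=\sup\{\ell(x):\ell\text{ affine},\ \ell\le h\text{ on }\bOm\},
    \qquad x\in\cOm .
\]
The definition gives
\begin{equation}\label{eq:phi-basic}
    \phi_{th}=t\phi_h\quad(t\ge0),
    \qquad
    \|\phi_h-\phi_{h'}\|_\infty\le\|h-h'\|_\infty .
\end{equation}
Let \(\cP_x\) be the set of probability measures on \(\bOm\) with barycenter \(x\in\cOm\). A supporting hyperplane meets \(\cOm\) in only one point, so
\begin{equation}\label{eq:extreme}
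    \cP_x=\{\delta_x\}\qquad\text{for }x\in\bOm .
\end{equation}
We have the usual dual formula
\begin{equation}\label{eq:phi-dual}
    \phi_h(x)=\min_{m\in\cP_x}\int h\,dm .
\end{equation}
Indeed, by weak compactness the minimum is attained and is a lower semicontinuous convex function of \(x\). It equals \(h\) on \(\bOm\) and dominates every affine minorant of \(h\). Since it is the supremum of its own affine minorants, it equals \(\phi_h\).

The next lemma is a case of Danskin's principle \cite{Danskin}.

\begin{lemma}\label{lem:variation}
Let \(h\in\cH\) and \(x\in\cOm\), and suppose that \eqref{eq:phi-dual} has a unique minimizer \(m_x\). Then, for \(k\in C(\bOm)\),
\[
    \lim_{t\to\infty}\bigl(\phi_{th+k}(x)-t\phi_h(x)\bigr)=\int k\,dm_x .
\]
The expression under the limit is bounded in absolute value by \(\|k\|_\infty\).
\end{lemma}

\begin{proof}
Let \(m^t\in\cP_x\) be a minimizer for \(th+k\). Then
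\[
    \int k\,dm^t\le\phi_{th+k}(x)-t\phi_h(x)\le\int k\,dm_x,
    \qquad
    \int h\,dm^t\le\phi_h(x)+\frac{2\|k\|_\infty}{t}.
\]
By lower semicontinuity, every weak limit point of \(m^t\) as \(t\to\infty\) is a minimizer for \(h\). Hence \(m^t\to m_x\) weakly, and both claims follow.
\end{proof}

\subsection{Semicontinuous boundary values}

Fix \(\mu\), omit it from the notation, and let \(A=\|u_0\|_\infty\), where \(u_0\) is the solution with zero boundary value. For \(h\in\cH\), define
\[
    u_h=\sup\{u_k:k\in C(\bOm),\ k\le h\}.
\]
By comparison, this agrees with the earlier definition when \(h\) is continuous.

\begin{lemma}\label{lem:lsc}
If \(k_j\in C(\bOm)\) increase pointwise to \(h\in\cH\), then \(u_{k_j}\) increase pointwise to \(u_h\) on \(\cOm\). The function \(u_h\) is convex and lower semicontinuous, equals \(h\) on \(\bOm\), and satisfies \(M_{u_h}=\mu\) and
\begin{equation}\label{eq:sandwich}
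    \phi_h-A\le u_h\le\phi_h .
\end{equation}
\end{lemma}

\begin{proof}
If \(k\le h\) is continuous, then \((k-k_j)_+\to0\) uniformly by Dini's theorem, so comparison gives \(u_k\le\lim_ju_{k_j}\). This proves the first assertion.

For continuous \(k\), Theorem~\ref{thm:forward} gives \(\phi_k+u_0\le u_k\le\phi_k\). The supremum of \(\phi_k\) over continuous \(k\le h\) is \(\phi_h\), and \eqref{eq:sandwich} follows. Every \(h\in\cH\) is the limit of an increasing sequence of continuous functions, and pointwise convergence of convex functions is locally uniform in \(\Om\). The other properties therefore follow from the first assertion and Theorem~\ref{thm:forward}(iii).
\end{proof}

\subsection{The normal derivative at a regular point}

An affine function \(\ell\) \emph{touches \(g\) at \(x_0\)} if \(\ell\le g\) on \(\bOm\) and \(\ell(x_0)=g(x_0)\). The measurement at \(x_0\) tells us which of these functions lie below the solution.

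\begin{lemma}\label{lem:normal}
Let \(x_0\) be regular, \(g\in C^\infty(\bOm)\), \(u=u_g^\mu\), and \(q=\DN_\mu(g)(x_0)\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(q<\infty\), there is an affine function \(\ell_0\le u\) such that \(u(x)-\ell_0(x)=o(|x-x_0|)\) as \(x\to x_0\) in \(\cOm\).
\item If \(\ell\) touches \(g\) at \(x_0\), then \(\ell\le u\) in \(\cOm\) if and only if \(\nabla\ell\cdot\nu(x_0)\ge q\).
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates \(x=(x',x_n)\) with \(x_0=0\) and \(\nu(x_0)=-e_n\). The positive \(x_n\)-axis meets \(\Om\), since otherwise separation would give a second supporting hyperplane. Near \(0\) we thus have \(\cOm=\{x_n\ge\rho(x')\}\), with \(\rho\ge0\) convex. The only subgradient of \(\rho\) at \(0\) is \(0\), so \(\rho(x')=o(|x'|)\).

If \(\ell\) touches \(g\) at \(0\), then \(x'\mapsto(g-\ell)(x',\rho(x'))\) is differentiable at \(0\) and has a minimum there. Therefore
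\begin{equation}\label{eq:touch}
    (g-\ell)(x',\rho(x'))=o(|x'|),
\end{equation}
and all such \(\ell\) have the same gradient in \(x'\).

(i) The quotient in \eqref{eq:DN-measure} increases as \(r\downarrow0\). Hence the line \(\{(re_n,u(0)-rq):r\in\R\}\) misses the open convex set \(\{(x,z):x\in\Om,\ z>u(x)\}\). By the Hahn--Banach theorem, some hyperplane contains the line and misses the set. It is not vertical, because the \(x_n\)-axis meets \(\Om\). It is thus the graph of an affine function \(\ell_0\le u\) with \(\ell_0(0)=u(0)\) and \(\nabla\ell_0\cdot\nu=q\).

The convex function \(v=u-\ell_0\ge0\) is \(o(|x|)\) on the positive \(x_n\)-axis by the definition of \(q\), and on \(\bOm\) by \eqref{eq:touch}. A point \(x\in\cOm\) near \(0\) lies between \((x',\rho(x'))\) and \((x',2|x|)\). It therefore lies in the convex hull of
\[
    (x',\rho(x')),\qquad(2x',\rho(2x')),\qquad(0,4|x|-\rho(2x')).
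\]
At each of these points \(v\) is \(o(|x|)\), so \(v(x)=o(|x|)\).

(ii) Necessity follows from \eqref{eq:DN-measure}. If \(\nabla\ell\cdot\nu\ge q\), then \(q<\infty\), and \(\ell\) and \(\ell_0\) both touch \(g\) at \(0\). Hence \(\ell-\ell_0=-(\nabla\ell\cdot\nu-q)x_n\le0\) in \(\cOm\).
\end{proof}

\section{Spiked boundary values and the energy}\label{sec:spike}

In this section we turn the measurements at a point \(x_0\in\Gamma\) into an identity that is linear in the source.

\subsection{The energy}

For \(h\in\cH\) and \(p\in\R^n\), put
\[
    h^*(p)=\max_{y\in\bOm}\bigl(p\cdot y-h(y)\bigr),
    \qquad
    u_h^*(p)=\max_{x\in\cOm}\bigl(p\cdot x-u_h(x)\bigr),
\]
and let \(S_h=\{p:u_h^*(p)>h^*(p)\}\). Since \(p\cdot x-h^*(p)\le\phi_h(x)\), Lemma~\ref{lem:lsc} gives
\begin{equation}\label{eq:dual-sandwich}
    0\le u_h^*-h^*\le A .
\end{equation}
Define
\[
    E_\mu(h)=\int_\Om u_h\,d\mu+\int_{\R^n}(u_h^*-h^*)\,dp .
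\]

\begin{lemma}\label{lem:energy}
For \(h,k\in\cH\), one has \(|S_h|=\mu(\Om)\) and
\begin{gather}
    \Bigl|E_\mu(h)-\int_\Om\phi_h\,d\mu\Bigr|\le A\,\mu(\Om),
    \label{eq:energy-bound}\\
    E_\mu(k)-E_\mu(h)\ge\int_{S_h}(h^*-k^*)\,dp .
    \label{eq:energy-support}
\end{gather}
In particular, \(|E_\mu(k)-E_\mu(h)|\le\mu(\Om)\|k-h\|_\infty\).
\end{lemma}

\begin{proof}
A point \(x\) attains the maximum defining \(u_h^*(p)\) exactly when \(p\in\partial u_h(x)\), and every such \(x\) is a subgradient of \(u_h^*\) at \(p\). For almost every \(p\), the convex function \(u_h^*\) is differentiable, so the maximizer is unique and equals \(\nabla u_h^*(p)\). It lies in \(\Om\) exactly when \(p\in S_h\). The equation \(M_{u_h}=\mu\) therefore says that
\begin{equation}\label{eq:pushforward}
    (\nabla u_h^*)_\#\bigl(dp|_{S_h}\bigr)=\mu .
\end{equation}
Thus \(|S_h|=\mu(\Om)\), and \eqref{eq:energy-bound} follows from \eqref{eq:sandwich} and \eqref{eq:dual-sandwich}.

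Using \eqref{eq:pushforward}, the inequality \(u_k^*\ge k^*\), and then \(u_k(x)+u_k^*(p)\ge p\cdot x\), we obtain
\[
    E_\mu(k)
    \ge\int_{S_h}\bigl(u_k(\nabla u_h^*)+u_k^*-k^*\bigr)\,dp
    \ge\int_{S_h}\bigl(p\cdot\nabla u_h^*-k^*\bigr)\,dp .
\]
For \(k=h\), both inequalities are equalities and the integrands are bounded. Subtraction gives \eqref{eq:energy-support}. The last assertion follows from \(|h^*-k^*|\le\|h-k\|_\infty\), after interchanging \(h\) and \(k\).
\end{proof}

\subsection{Spiked boundary values}

Let \(\one\) be the indicator function of \(\{x_0\}\). For \(g\in C(\bOm)\) and \(s\ge0\), set
\[
    h_s=g-s\one\in\cH,
    \qquad
    d(p)=g^*(p)-p\cdot x_0+g(x_0)\ge0 .
\]
The function \(d\) does not depend on the source.

\begin{lemma}\label{lem:spike-energy}
For every \(s\ge0\),
\[
    E_\mu(g)-E_\mu(h_s)=\int_0^s\bigl|\{d<r\}\setminus\partial u^\mu_{h_r}(x_0)\bigr|\,dr .
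\]
\end{lemma}

\begin{proof}
We have
\[
    h_r^*(p)=\max\{g^*(p),\ p\cdot x_0-g(x_0)+r\}=g^*(p)+(r-d(p))_+ .
\]
By Lemma~\ref{lem:energy}, \(F(r)=E_\mu(h_r)\) is Lipschitz. For almost every \(r>0\), it is differentiable at \(r\) and \(|\{d=r\}|=0\). Fix such an \(r\). By \eqref{eq:energy-support}, the function
\[
    t\longmapsto F(t)+\int_{S_{h_r}}(t-d(p))_+\,dp
\]
has a minimum at \(t=r\). Hence \(F'(r)=-|S_{h_r}\cap\{d<r\}|\).

If \(d(p)<r\), then \(h_r^*(p)=p\cdot x_0-u_{h_r}(x_0)\). For these \(p\), the conditions \(p\notin S_{h_r}\) and \(p\in\partial u_{h_r}(x_0)\) are equivalent. Integration in \(r\) finishes the proof.
\end{proof}

A spiked function is not among the prescribed boundary values. Nevertheless, the sets appearing in Lemma~\ref{lem:spike-energy} are determined by the measurements.

\begin{lemma}\label{lem:spike-data}
Assume the hypotheses of Theorem~\ref{thm:measure}. Let \(g\in\cG\), \(s>0\), and \(h=g-s\one\). Then \(\partial u_h^{\mu_1}(x_0)\) and \(\partial u_h^{\mu_2}(x_0)\) differ by a Lebesgue null set.
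\end{lemma}

\begin{proof}
Both sets are convex, so their boundaries are null. By symmetry, it suffices to show that an interior point \(p\) of the first set belongs to the second. Put \(\ell(x)=h(x_0)+p\cdot(x-x_0)\). Since \(p\) is an interior point, there is \(c>0\) with
\begin{equation}\label{eq:cone-gap}
    u_h^{\mu_1}(x)\ge\ell(x)+2c|x-x_0|\qquad\text{on }\cOm .
\end{equation}

Choose \(\tilde g\in\cG\) with \(\DN_{\mu_1}(\tilde g)(x_0)<\infty\), and let \(v=u_{\tilde g}^{\mu_1}-\ell_0\), with \(\ell_0\) from Lemma~\ref{lem:normal}(i). Then \(v\ge0\), \(v(x)=o(|x-x_0|)\), \(M_v=\mu_1\), and \(v|_\bOm\in C^\infty(\bOm)\). Because \(\ell(x_0)<g(x_0)\), a sufficiently small open ball \(B=B_\delta(x_0)\) satisfies \(\overline B\cap\bOm\subset\Gamma\) and
\[
    v\le c\delta\quad\text{on }\overline B\cap\cOm,
    \qquad
    \ell+v\le g\quad\text{on }\overline B\cap\bOm .
\]
Take \(\chi_j\in C_c^\infty(B)\), with \(0\le\chi_j\le1\), decreasing pointwise to \(\one\). Set
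\[
    k_j=g+\chi_j(\ell+v-g)\qquad\text{on }\bOm .
\]
Then \(k_j\in\cG\), \(k_j\uparrow h\), \(k_j(x_0)=\ell(x_0)\), and \(k_j\ge\ell+v\) on \(\overline B\cap\bOm\).

By Lemma~\ref{lem:lsc} and \eqref{eq:cone-gap}, the increasing relatively open sets \(\{u_{k_j}^{\mu_1}>\ell+c\delta\}\) cover the compact set \(\cOm\setminus B\). Fix \(j\) such that
\[
    u_{k_j}^{\mu_1}>\ell+c\delta\qquad\text{on }\cOm\setminus B .
\]
Then \(u_{k_j}^{\mu_1}\ge\ell+v\) on \(\partial(\Om\cap B)\). The two functions have the same Monge--Amp\`ere measure, so the inequality persists in \(\Om\cap B\). We conclude that \(u_{k_j}^{\mu_1}\ge\ell\) on all of \(\cOm\). In particular, \(\ell\) touches \(k_j\) at \(x_0\).

The two measurements agree for the boundary value \(k_j\). Lemma~\ref{lem:normal}(ii), applied to each source, now gives \(u_{k_j}^{\mu_2}\ge\ell\). Hence \(u_h^{\mu_2}\ge\ell\), with equality at \(x_0\), and so \(p\in\partial u_h^{\mu_2}(x_0)\).
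\end{proof}

\subsection{The large-data identity}

\begin{proposition}\label{prop:identity}
Assume the hypotheses of Theorem~\ref{thm:measure}. There is a finite signed Borel measure \(\gamma\) on \(\bOm\) such that
\[
    \int_{\cOm}\phi_k\,d(\mu_1-\mu_2-\gamma)=0
    \qquad\text{for every }k\in C_c(\Gamma).
\]
\end{proposition}

\begin{proof}
Write \(\sigma=\mu_1-\mu_2\). Let \(k\in C_c^\infty(\Gamma)\) and \(s,t>0\). By Lemmas~\ref{lem:spike-energy} and~\ref{lem:spike-data}, the number
\[
    E_{\mu_j}(g_0+tk)-E_{\mu_j}(g_0+tk-ts\one)
\]
is the same for \(j=1\) and \(j=2\). Divide by \(t\) and let \(t\to\infty\). The bound in \eqref{eq:energy-bound} is independent of the boundary value, so \eqref{eq:phi-basic} gives
\begin{equation}\label{eq:spike-invariance}
    \int_\Om\phi_k\,d\sigma=\int_\Om\phi_{k-s\one}\,d\sigma .
\end{equation}
By uniform approximation, this holds for every \(k\in C_c(\Gamma)\). The choice \(k=0\) shows that \(\int\phi_{-\one}\,d\sigma=0\).

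Each \(x\in\Om\) can be written uniquely as \(x=\lambda x_0+(1-\lambda)y\), with \(0<\lambda<1\) and \(y\in\bOm\). Both \(\lambda\) and \(y\) depend continuously on \(x\). Let \(m_x=\lambda\delta_{x_0}+(1-\lambda)\delta_y\). If \(m\in\cP_x\) and \(m(\{x_0\})\ge\lambda\), then \((m-\lambda\delta_{x_0})/(1-\lambda)\in\cP_y\), and \eqref{eq:extreme} forces \(m=m_x\). Thus \(m_x\) is the unique minimizer in \eqref{eq:phi-dual} for \(h=-\one\). By \eqref{eq:spike-invariance}, Lemma~\ref{lem:variation}, and dominated convergence,
\[
    \int_\Om\phi_k\,d\sigma
    =\lim_{s\to\infty}\int_\Om\bigl(\phi_{k-s\one}-s\phi_{-\one}\bigr)\,d\sigma
    =\int_\Om\Bigl(\int k\,dm_x\Bigr)d\sigma(x).
\]
Since \(\phi_k=k\) on \(\bOm\), the measure \(\gamma=\int_\Om m_x\,d\sigma(x)\) has the required property.
\end{proof}

\section{From convex envelopes to X-ray data}\label{sec:envelopes}

This section proves the following completeness theorem. It involves no differential equation and no smoothness of the boundary.

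\begin{theorem}\label{thm:complete}
Let \(\Om\subset\R^n\), \(n\ge2\), be bounded and strictly convex, and let \(\Gamma\subset\bOm\) be nonempty and relatively open. If a finite signed Borel measure \(\sigma\) on \(\cOm\) satisfies
\begin{equation}\label{eq:annihilate}
    \int_{\cOm}\phi_k\,d\sigma=0\qquad\text{for every }k\in C_c(\Gamma),
\end{equation}
then \(\sigma|_\Om=0\).
\end{theorem}

We first treat sets \(\Gamma\) that contain the entry points of all chords in some direction. A projective map then reduces the general case to this one.

\subsection{Entry and exit points}

For \(x\in\cOm\) and \(\theta\in\R^n\setminus\{0\}\), define
\[
    r_\theta(x)=\max\{r\ge0:x+r\theta\in\cOm\},
    \qquad
    y_\theta(x)=x+r_\theta(x)\theta\in\bOm .
\]
The \emph{\(\theta\)-chord} through \(x\) is the segment \([y_{-\theta}(x),y_\theta(x)]\), which may be a single point. The function \(r_\theta\) is concave, and it is affine on each \(\theta\)-chord.

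Moreover, \(r_\theta(x)\) is jointly continuous in \((x,\theta)\). It is upper semicontinuous because \(\cOm\) is compact. It is lower semicontinuous because \(0<r<r_\theta(x)\) implies \(x+r\theta\in\Om\), by strict convexity.

The set of entry points,
\[
    \Sigma_\theta=y_{-\theta}(\cOm)=\{x\in\cOm:r_{-\theta}(x)=0\},
\]
is a compact subset of \(\bOm\). A boundary point is an endpoint of its chord, so \(r_\theta=0\) on \(\bOm\setminus\Sigma_\theta\). By continuity, the condition \(\Sigma_\theta\subset\Gamma\) is open in \(\theta\).

\subsection{First moments along chords}

\begin{lemma}\label{lem:moment}
Assume \eqref{eq:annihilate} and \(\Sigma_\theta\subset\Gamma\). Let \(\Psi:\cOm\to\R\) be a Borel function that is constant on every \(\theta\)-chord, with \(\Psi r_\theta\in L^1(|\sigma|)\). Then
\[
    \int_{\cOm}\Psi\,r_\theta\,d\sigma=0 .
\]
\end{lemma}

\begin{proof}
Let \(h=-r_\theta|_\bOm\), which belongs to \(C_c(\Gamma)\). For \(x\in\cOm\), let \(m_x^\theta\) be the element of \(\cP_x\) carried by the endpoints of the \(\theta\)-chord through \(x\). For any \(m\in\cP_x\),
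\[
    x+\Bigl(\int r_\theta\,dm\Bigr)\theta=\int y_\theta\,dm\in\cOm ,
\]
so \(\int r_\theta\,dm\le r_\theta(x)\). Equality means that \((y_\theta)_\#m\) has barycenter \(y_\theta(x)\). By \eqref{eq:extreme}, this happens exactly when \(y_\theta=y_\theta(x)\) holds \(m\)-almost everywhere, that is, when \(m=m_x^\theta\). Thus \(m_x^\theta\) is the unique minimizer for \(h\) in \eqref{eq:phi-dual}.

For \(k\in C_c(\Gamma)\), hypothesis \eqref{eq:annihilate} gives \(\int(\phi_{th+k}-t\phi_h)\,d\sigma=0\). Letting \(t\to\infty\) and using Lemma~\ref{lem:variation}, we find
\begin{equation}\label{eq:balayage}
    \int_{\cOm}\Bigl(\int k\,dm_x^\theta\Bigr)d\sigma(x)=0 .
\end{equation}
The finite signed measure \(\int m_x^\theta\,d\sigma(x)\) therefore vanishes on \(\Gamma\). Hence \eqref{eq:balayage} holds for every bounded Borel function \(k\) that is zero outside \(\Gamma\).

If \(\Psi\) is bounded, take \(k=(\Psi r_\theta)|_\bOm\). Since \(\Psi r_\theta\) is affine on \(\theta\)-chords, the inner integral in \eqref{eq:balayage} is \(\Psi(x)r_\theta(x)\). The general case follows by truncating \(\Psi\).
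\end{proof}

\subsection{Rotating the chords}

When the direction changes, the exit point moves with velocity equal to \(r_\theta\) times a vector depending only on the chord. This is the form of the integrand in Lemma~\ref{lem:moment}.

\begin{lemma}\label{lem:rotation}
Let \(\theta_0,\theta_1\) be linearly independent, and put \(e=\theta_1-\theta_0\) and \(\theta_\tau=\theta_0+\tau e\). There is a Borel map \(Z:\cOm\times[0,1]\to\R^n\), with \(Z(\cdot,\tau)\) constant on \(\theta_\tau\)-chords, for which the following holds. For every \(x\in\cOm\), the curve \(c_x(\tau)=y_{\theta_\tau}(x)\) is absolutely continuous on \([0,1]\), and
\begin{equation}\label{eq:rotation}
    c_x'(\tau)=r_{\theta_\tau}(x)Z(x,\tau)\quad\text{for a.e. }\tau,
    \qquad
    \int_0^1|c_x'|\,d\tau\le\pi\diam\Om .
\end{equation}
\end{lemma}

\begin{proof}
Fix \((x,\tau)\), write \(\theta=\theta_\tau\), and let \(z\) be the midpoint of the \(\theta\)-chord through \(x\). If the chord is a point, set \(Z(x,\tau)=0\). Otherwise \(z\in\Om\), and concavity of \(r_\theta\) gives the existence of
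\[
    Z(x,\tau)=\lim_{\eps\downarrow0}\frac{y_\theta(z+\eps e)-y_\theta(z)}{\eps}.
\]
This vector depends on \(x\) only through the chord. The map \(Z\) is Borel because \(z\) is continuous in \((x,\tau)\).

Suppose that \(r_\theta(x)>0\), and put \(\rho_\eps=r_{\theta+\eps e}(x)\). Then \(\rho_\eps\to r_\theta(x)\) as \(\eps\downarrow0\). The boundary point
\[
    c_x(\tau+\eps)=x+\rho_\eps\theta+\eps\rho_\eps e
\]
lies on the line \(z+\eps\rho_\eps e+\R\theta\). For small \(\eps\) it is therefore one of the two points \(y_{\pm\theta}(z+\eps\rho_\eps e)\). It converges to \(y_\theta(z)\ne y_{-\theta}(z)\), so
\[
    c_x(\tau+\eps)=y_\theta(z+\eps\rho_\eps e)
\]
for small \(\eps>0\). The right derivative of \(c_x\) at \(\tau\) is thus \(r_\theta(x)Z(x,\tau)\).

Now let \(J=\{\tau\in[0,1]:r_{\theta_\tau}(x)>0\}\). The function \(\tau\mapsto1/r_{\theta_\tau}(x)\in(0,\infty]\) is convex, being the Minkowski functional of \(\cOm-x\) evaluated at \(\theta_\tau\). Hence \(J\) is an interval, and \(c_x\) is locally Lipschitz in its interior. The complement of \(J\) consists of at most two intervals, on which \(c_x=x\) and \(r_{\theta_\tau}(x)=0\). This proves the formula for \(c_x'\).

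On \(J\) the curve \(c_x\) is injective, since no two of the vectors \(\theta_\tau\) are parallel. If \(J\ne\emptyset\), its image lies in the boundary of the planar convex set \(\Om\cap(x+\R\theta_0+\R\theta_1)\), whose perimeter is at most \(\pi\diam\Om\). This proves the bound in \eqref{eq:rotation}. Finally, \(c_x\) is continuous, is locally Lipschitz away from the endpoints of \(J\), and has an integrable derivative. It is therefore absolutely continuous.
\end{proof}

\begin{proposition}\label{prop:half}
Theorem~\ref{thm:complete} holds if \(\Sigma_{\theta_*}\subset\Gamma\) for some \(\theta_*\ne0\).
\end{proposition}

\begin{proof}
Choose an open ball \(V\subset\R^n\setminus\{0\}\), with center \(\theta_*\) and radius \(\delta\), such that \(\Sigma_\theta\subset\Gamma\) for all \(\theta\in V\). Let \(\theta_0,\theta_1\in V\) be linearly independent, and let \(\psi\in C^1(\R^n)\). The function
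\[
    \Psi_\tau(x)=\nabla\psi(y_{\theta_\tau}(x))\cdot Z(x,\tau)
\]
is constant on \(\theta_\tau\)-chords. By \eqref{eq:rotation}, \(\Psi_\tau r_{\theta_\tau}\) is integrable with respect to \(|\sigma|\otimes d\tau\). Fubini's theorem and Lemma~\ref{lem:moment} give
\[
    \int_{\cOm}\bigl(\psi\circ y_{\theta_1}-\psi\circ y_{\theta_0}\bigr)\,d\sigma
    =\int_0^1\!\int_{\cOm}\Psi_\tau\,r_{\theta_\tau}\,d\sigma\,d\tau=0 .
\]
Linearly dependent vectors in \(V\) are positive multiples of each other and have the same exit map. It follows that the measure \(\beta=(y_\theta)_\#\sigma\), which is carried by \(\bOm\), does not depend on \(\theta\in V\).

Thus \(\sigma\) and \(\beta\) have the same X-ray data in all directions of \(V\), and the usual limited-angle argument \cite{Natterer} applies. If \(\xi\cdot\theta=0\) for some \(\theta\in V\), then \(\xi\cdot y_\theta(x)=\xi\cdot x\), and so \(\widehat\beta(\xi)=\widehat\sigma(\xi)\). This covers the open set \(\{\xi:|\xi\cdot\theta_*|<\delta|\xi|\}\), which is nonempty because \(n\ge2\). Both measures have compact support, so their Fourier transforms are real analytic. Hence \(\sigma=\beta\), and \(\sigma|_\Om=0\).
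\end{proof}

\subsection{The projective reduction}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Say that \(x\in\cOm\) is \emph{visible} from \(a\notin\cOm\) if the open segment \((a,x)\) misses \(\cOm\). Visible points lie on \(\bOm\). We claim that, for some \(a\), they all lie in \(\Gamma\). Fix \(b\in\Gamma\), and take \(a_j\notin\cOm\) with \(a_j\to b\). If the claim fails, there are points \(x_j\in\bOm\setminus\Gamma\) visible from \(a_j\), and a subsequence converges to some \(x\ne b\). Strict convexity gives \((b+x)/2\in\Om\). Then \((a_j+x_j)/2\in\Om\) for large \(j\) in the subsequence, a contradiction.

Fix such an \(a\), and choose coordinates in which \(a=0\) and \(\cOm\subset\{x_n>0\}\). The map
\[
    T(x',x_n)=\Bigl(\frac{x'}{x_n},\frac1{x_n}\Bigr)
\]
is a smooth involution of this half-space that takes segments to segments. Hence \(\Om'=T(\Om)\) is bounded and strictly convex. Put \(\Gamma'=T(\Gamma)\).

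The operation \(w^\flat(x)=x_nw(Tx)\) is an order-preserving involution that takes affine functions to affine functions. If \(\phi'\) denotes the convex envelope in \(\Om'\), it follows that \((\phi'_k)^\flat=\phi_{k^\flat}\). The measure \(\sigma'=T_\#(x_n\sigma)\) therefore satisfies
\[
    \int\phi'_k\,d\sigma'=\int\phi_{k^\flat}\,d\sigma=0
    \qquad\text{for every }k\in C_c(\Gamma').
\]

Finally, \(T\) maps the segment \((0,x)\) onto the ray \(Tx+(0,\infty)e_n\). The image of the visible set is thus the entry set \(\Sigma_{-e_n}\) of \(\Om'\), which is consequently contained in \(\Gamma'\). Proposition~\ref{prop:half} gives \(\sigma'|_{\Om'}=0\), and hence \(\sigma|_\Om=0\).
\end{proof}

\section{From a distant point to local Neumann data}\label{sec:transfer}

In this section \(\Om\) is smooth and uniformly convex, and the sources are smooth and positive on \(\cOm\). By \cite[Theorem~1.1]{CNS}, the convex solution \(u=u_g^f\) belongs to \(C^\infty(\cOm)\) for every smooth \(g\). Its Hessian is positive definite on \(\cOm\), since its determinant is positive there. Put \(a=(a^{ij})=(D^2u)^{-1}\). The cofactor matrix \(fa\) is divergence free, so the linearized operator is
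\[
    Lz=fa^{ij}z_{ij}=\dv(fa\nabla z).
\]
Here subscripts denote derivatives, and repeated indices are summed.

\subsection{Analytic dependence on the boundary value}

\begin{lemma}\label{lem:analytic}
For \(g,k\in C^\infty(\bOm)\) and \(0<\alpha<1\), the map \(t\mapsto u_{g+tk}^f\) is real analytic from \(\R\) to \(C^{2,\alpha}(\cOm)\). Its first and second derivatives \(v\) and \(w\) at \(t=0\) are smooth on \(\cOm\) and satisfy
\begin{equation}\label{eq:linearized}
    Lv=0,\quad v|_\bOm=k,
    \qquad
    Lw=f\tr\bigl((aD^2v)^2\bigr),\quad w|_\bOm=0 .
\end{equation}
\end{lemma}

\begin{proof}
Extend \(g\) and \(k\) smoothly to \(\cOm\). The map
\[
    (t,z)\longmapsto\det D^2(g+tk+z)-f
\]
is a continuous polynomial from \(\R\times\{z\in C^{2,\alpha}(\cOm):z|_\bOm=0\}\) to \(C^\alpha(\cOm)\). Fix \(t_0\in\R\). At the zero given by \(u_{g+t_0k}^f\), its derivative in \(z\) is the linearized operator, which is an isomorphism by Schauder theory \cite[Theorem~6.14]{GT}. The analytic implicit function theorem \cite[Section~15]{Deimling} gives an analytic branch of solutions near \(t_0\). Their Hessians remain positive definite, so by uniqueness they are the functions \(u_{g+tk}^f\).

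Differentiating \(\log\det D^2u_{g+tk}^f=\log f\) twice gives \eqref{eq:linearized}. Smoothness follows from elliptic regularity.
\end{proof}

\subsection{The first two linearizations at one point}

Let \(G>0\) be the Dirichlet Green function of \(-L\), and set \(P(y)=-\partial_{\nu_x}G(x_0,y)\). This is a positive multiple of the Poisson kernel with pole \(x_0\). We use its standard properties: \(P\in L^1(\Om)\cap C^\infty(\cOm\setminus\{x_0\})\), \(P>0\) and \(LP=0\) in \(\Om\), \(P=0\) on \(\bOm\setminus\{x_0\}\), and
\begin{equation}\label{eq:poisson}
    \partial_\nu z(x_0)=\int_\Om P\,Lz\,dx
    \qquad\text{if }z\in C^\infty(\cOm),\ z|_\bOm=0 .
\end{equation}
By Hopf's lemma,
\[
    \kappa=-f\,a\nabla P\cdot\nu>0\qquad\text{on }\bOm\setminus\{x_0\}.
\]
Let \(b\) be the Riemannian metric on \(\bOm\) obtained by restricting \(D^2u\) to tangent vectors, and let \(b^{-1}\) be the dual metric on covectors.

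\begin{proposition}\label{prop:linearizations}
Assume that \(x_0\notin\overline\Gamma\). There is a constant \(C\), depending on \(\Om,\Gamma,x_0,f,g\), such that for all \(k\in C_c^\infty(\Gamma)\) the solutions of \eqref{eq:linearized} satisfy
\begin{gather}
    \partial_\nu v(x_0)=-\int_\Gamma\kappa\,k\,dS,
    \label{eq:first}\\
    \Bigl|\partial_\nu w(x_0)-\int_\Gamma\kappa\,b^{-1}(dk,dk)\,dS\Bigr|
    \le C\|k\|_{H^{1/2}(\bOm)}^2 .
    \label{eq:second}
\end{gather}
\end{proposition}

\begin{proof}
Let \(K\) be a smooth extension of \(k\) that vanishes near \(x_0\). Applying \eqref{eq:poisson} to \(v-K\) gives \(\partial_\nu v(x_0)=-\int_\Om P\,LK\,dx\). Green's formula then gives \eqref{eq:first}.

For \eqref{eq:second}, write \(I\approx I'\) when \(|I-I'|\le C\|v\|_{H^1(\Om)}^2\) with \(C\) independent of \(k\). Such errors are acceptable because \(\|v\|_{H^1(\Om)}\le C\|k\|_{H^{1/2}(\bOm)}\). Put
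\[
    H=\tr\bigl((aD^2v)^2\bigr),
    \qquad
    Q=a\nabla v\cdot\nabla v .
\]

We first remove the pole. Let \(B\) be a small ball centered at \(x_0\) whose double misses \(\Gamma\). Let \(\zeta\) be a smooth function equal to \(0\) near \(x_0\) and to \(1\) outside \(B\). Then \(R=\zeta P\) is smooth on \(\cOm\) and vanishes on \(\bOm\). Since \(Lv=0\), and \(v=0\) on the part of \(\bOm\) in the doubled ball, local boundary estimates give \(\|v\|_{C^2(B\cap\Om)}\le C\|v\|_{H^1(\Om)}\). By \eqref{eq:poisson},
\begin{equation}\label{eq:cutoff}
    \partial_\nu w(x_0)=\int_\Om PfH\,dx\approx\int_\Om RfH\,dx .
\end{equation}
The function \(Rv\) vanishes on \(\bOm\), and \(L(Rv)=vLR+2fa\nabla R\cdot\nabla v\). The global \(H^2\) estimate gives \(\|Rv\|_{H^2(\Om)}\le C\|v\|_{H^1(\Om)}\), and hence
\begin{equation}\label{eq:weighted}
    \|RD^2v\|_{L^2(\Om)}\le C\|v\|_{H^1(\Om)} .
\end{equation}

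Next we move the integral to the boundary. Differentiating \(a^{ij}v_{ij}=0\) gives \(a^{ij}v_{ijl}=-(\partial_la^{ij})v_{ij}\). This eliminates the third derivatives of \(v\) from \(LQ\), and leaves
\[
    |LQ-2fH|\le C\bigl(|\nabla v|\,|D^2v|+|\nabla v|^2\bigr).
\]
On \(\bOm\) we have \(R=0\) and \(-fa\nabla R\cdot\nu=\zeta\kappa\). By \eqref{eq:weighted} and Green's formula,
\begin{equation}\label{eq:bochner}
    2\int_\Om RfH\,dx
    \approx\int_\Om R\,LQ\,dx
    =\int_\Om Q\,LR\,dx+\int_\bOm\zeta\kappa\,Q\,dS
    \approx\int_\bOm\zeta\kappa\,Q\,dS .
\end{equation}

It remains to eliminate the normal part of \(\nabla v\). The quantity \(Q\) is the squared length of \(dv\) in the metric \(D^2u\). In this metric the vector \(a\nu\) is orthogonal to \(\bOm\) and has squared length \(a\nu\cdot\nu\). Hence, on \(\bOm\),
\[
    Q=Q_T+Q_\nu,
    \qquad
    Q_T=b^{-1}(dk,dk),
    \qquad
    Q_\nu=\frac{(a\nu\cdot\nabla v)^2}{a\nu\cdot\nu}.
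\]
Let \(X=-fa\nabla R\). Since \(\nabla R\) is normal on \(\bOm\), we have \(X=\zeta\kappa\,a\nu/(a\nu\cdot\nu)\) there. Consider the Rellich vector field
\[
    Y=QX-2(X\cdot\nabla v)\,a\nabla v .
\]
The terms of \(\dv Y\) that contain second derivatives of \(v\) are
\[
    2a^{ij}v_jX^lv_{il}-2X^lv_{li}a^{ij}v_j-2(X\cdot\nabla v)a^{ij}v_{ij}=0 .
\]
Thus \(|\dv Y|\le C|\nabla v|^2\). On the boundary, \(Y\cdot\nu=\zeta\kappa(Q-2Q_\nu)=\zeta\kappa(Q_T-Q_\nu)\). The divergence theorem gives \(\int_\bOm\zeta\kappa Q_\nu\,dS\approx\int_\bOm\zeta\kappa Q_T\,dS\). Since \(Q_T\) is supported in \(\Gamma\), where \(\zeta=1\),
\[
    \int_\bOm\zeta\kappa\,Q\,dS\approx2\int_\Gamma\kappa\,Q_T\,dS .
\]
Together with \eqref{eq:cutoff} and \eqref{eq:bochner}, this proves \eqref{eq:second}.
\end{proof}

\subsection{Recovery of the normal derivative}

\begin{proposition}\label{prop:transfer}
Assume that \(x_0\notin\overline\Gamma\) and that \(\DN_{f_1}(g)(x_0)=\DN_{f_2}(g)(x_0)\) for all \(g\in\cG\). Then \(\DN_{f_1}(g)=\DN_{f_2}(g)\) on \(\Gamma\) for all \(g\in\cG\).
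\end{proposition}

\begin{proof}
Fix \(g\in\cG\), and let \(\kappa_j\) and \(b_j\) be associated with \(u_g^{f_j}\). For \(k\in C_c^\infty(\Gamma)\), the two functions \(t\mapsto\DN_{f_j}(g+tk)(x_0)\) coincide. Comparing first derivatives at \(t=0\) and using \eqref{eq:first}, we get \(\kappa_1=\kappa_2=:\kappa\) on \(\Gamma\). Comparing second derivatives and using \eqref{eq:second}, we get
\[
    \Bigl|\int_\Gamma\kappa\,(b_1^{-1}-b_2^{-1})(dk,dk)\,dS\Bigr|
    \le C\|k\|_{H^{1/2}(\bOm)}^2
    \le C'\|k\|_{L^2(\bOm)}\|k\|_{H^1(\bOm)} .
\]

Let \(\chi\in C_c^\infty(\Gamma)\) and \(\xi\in\R^n\), and let \(\xi_T\) be the differential of \(x\mapsto\xi\cdot x\) along \(\bOm\). Apply the estimate to \(k=\chi\cos(\lambda\xi\cdot x)\) and to \(k=\chi\sin(\lambda\xi\cdot x)\). In both cases the right side is \(O(\lambda)\). Adding the two integrals, dividing by \(\lambda^2\), and letting \(\lambda\to\infty\) gives
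\[
    \int_\Gamma\kappa\,\chi^2\,(b_1^{-1}-b_2^{-1})(\xi_T,\xi_T)\,dS=0 .
\]
Since \(\kappa>0\) and \(\chi,\xi\) are arbitrary, \(b_1=b_2\) on \(\Gamma\).

The function \(z=u_g^{f_1}-u_g^{f_2}\) vanishes on \(\bOm\). Differentiating twice along boundary curves gives
\[
    b_1-b_2=D^2z|_{T\bOm}=(\partial_\nu z)\,\mathrm{II},
\]
where \(\mathrm{II}\) is the second fundamental form. It is positive definite by uniform convexity, so \(\partial_\nu z=0\) on \(\Gamma\).
\end{proof}

\section{Proofs of the uniqueness theorems}\label{sec:uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
By Proposition~\ref{prop:identity}, the measure \(\mu_1-\mu_2-\gamma\) satisfies \eqref{eq:annihilate}. By Theorem~\ref{thm:complete}, it vanishes in \(\Om\). Since \(\gamma\) is carried by \(\bOm\), we obtain \(\mu_1=\mu_2\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
By Theorem~\ref{thm:measure}, it is enough to find \(x_0\in\Gamma\) with \(\DN_{\mu_1}(g_0)(x_0)<\infty\). Fix \(y_0\in\Gamma\). By strict convexity and compactness, there is \(c>0\) such that \(\nu(y_0)\cdot(y-y_0)\le-c\) for all \(y\in\bOm\setminus\Gamma\). Hence, for all sufficiently large \(p\) in a narrow cone around \(\nu(y_0)\), the maximum defining \(g_0^*(p)\) is attained in \(\Gamma\).

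These \(p\) form a set of infinite measure. By Lemma~\ref{lem:energy}, applied to \(\mu_1\), one of them lies outside \(S_{g_0}\). A corresponding maximizer \(x_0\in\Gamma\) then satisfies \(p\in\partial u_{g_0}^{\mu_1}(x_0)\). Therefore \(\DN_{\mu_1}(g_0)(x_0)\le p\cdot\nu(x_0)<\infty\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After shrinking \(\Gamma\), we may assume that \(x_0\notin\overline\Gamma\). Let \(k\in C_c^\infty(\Gamma)\). The functions \(t\mapsto\DN_{f_j}(g_0+tk)(x_0)\) agree for small \(t\), and they are real analytic on \(\R\) by Lemma~\ref{lem:analytic}. They therefore agree at \(t=1\). Proposition~\ref{prop:transfer} now gives
\[
    \DN_{f_1}(g)=\DN_{f_2}(g)\quad\text{on }\Gamma,
    \qquad\text{for all }g\in\cG .
\]
The classical solutions are the Alexandrov solutions for \(\mu_j=f_j\,dx\). Corollary~\ref{cor:local} gives \(f_1=f_2\).
\end{proof}

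\begin{remark}\label{rem:sharp}
Theorem~\ref{thm:measure} is false without the finiteness assumption. Let \(\Om\) be the unit ball, let \(x_0\in\bOm\), and put
\[
    d_j=16^{-j},\qquad z_j=(1-d_j)x_0,\qquad\mu=\sum_{j\ge1}2^{-j}\delta_{z_j}.
\]
Write \(c_j=-u_0^\mu(z_j)\). Since \(u_0^\mu=0\) on \(\bOm\), the set \(\partial u_0^\mu(z_j)\) lies in the ellipsoid \(\{p:|p|-p\cdot z_j\le c_j\}\), whose volume is \(|\Om|\,c_j^n(1-|z_j|^2)^{-(n+1)/2}\). Hence
\[
    |\Om|\,(c_j/d_j)^n\ge2^{-j}d_j^{(1-n)/2}\ge2^j,
\]
and \(\DN_\mu(0)(x_0)=+\infty\). Every \(g\in C^\infty(\bOm)\) has a smooth concave extension \(\tilde g\) to \(\cOm\), and Theorem~\ref{thm:forward} gives \(u_g^{2\mu}\le u_g^\mu\le u_0^\mu+\tilde g\). Thus \(\DN_\mu(g)(x_0)=\DN_{2\mu}(g)(x_0)=+\infty\) for every smooth \(g\).
\end{remark}

\end{document}
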